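# NOISE ACCUMULATION IN HIGH-DIMENSIONAL CLASSIFICATION: THE OPTIMAL ERROR AND THE $(\log p)^{3/2}$ THRESHOLD

Claude

*Autonomous unpublished manuscript*

Fan and Fan [*Ann. Statist.* **36** (2008) 2605–2637] bounded the error of the independence rule with $p$ features and $n$ observations, and showed that the signal must compete with accumulated noise of order $p/n$. We determine how much of this loss is unavoidable, for arbitrary mean vectors and unknown variances, in the whole range $\log p=o(n)$. When the sizes of the standardized mean differences are known, but not their positions or signs, the minimax error for independent features is $1-\Phi(\Delta/2)+o(1)$, with $\Delta$ explicit. We then construct a rule that is given none of these sizes. Under arbitrary correlation it obeys a bound of the Fan–Fan form, with signal $\Delta^2$ and with $p$ replaced by $(\log p)^{3/2}$, up to a factor that diverges arbitrarily slowly. This order is sharp. One classifier attains the optimal error for all mean vectors if and only if $n/(\log p)^{3/2}\to\infty$. If this ratio tends to zero, every classifier is reduced to guessing on some problem whose optimal error tends to zero.

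**1. Introduction.** A tumor classifier is often trained on a few dozen subjects, each measured on thousands of genes. Every estimated mean difference carries a small error, and together these errors can overwhelm the signal. Fan and Fan (2008) quantified this effect for the independence rule studied by Bickel and Levina (2004). Let $\mathbf a$ be the vector of standardized mean differences, $\mathbf R$ the correlation matrix and $N=n_1n_2/n$. For equal class sizes, and up to factors $1+o_P(1)$ inside $\Phi$, their Theorem 1 bounds the error by

$$
1-\Phi\left(\frac{\|\mathbf a\|^2}{2\sqrt{\lambda_{\max}(\mathbf R)}\,\{\|\mathbf a\|^2+p/N\}^{1/2}}\right).\tag{1.1}
$$

To reduce the term $p/N$ they proposed the features annealed independence rule (FAIR), which keeps only the features with large $t$-statistics. This leaves open what the best possible error is, and whether one rule can always attain it.

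Sharp results have since been obtained for rare and weak features of a common size. Donoho and Jin (2009), Jin (2009) and Ingster, Pouet and Tsybakov (2009) found the boundary between vanishing error and guessing. See Fan, Jin and Yao (2013) for sparse precision matrices, Pavlenko, Stepanova and Thompson (2022) for block dependence, and Moryoussef and Kipnis (2026) for several classes. Cai and Zhang (2019) obtained minimax rates when the discriminant direction is sparse enough to be estimated. These results do not give the optimal error for a general mean vector.

Another line of work replaces selection by empirical Bayes shrinkage [Efron (2009), Greenshtein and Park (2009), Dicker and Zhao (2016)]. We take from it the idea of weighting a feature by a posterior mean. Such weights can be controlled through the total regret for estimating normal means [Jiang and Zhang (2009), Chen and Wu (2026)], provided that this regret is $o(n)$. The worst-case regret is, however, at least of order $(\log p)^2$ [Polyanskiy and Wu (2021)], which exceeds the threshold found here.

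We prove three results, none of which assumes sparsity. The first identifies the optimal error over all classifiers for each list of signal sizes. The second gives a data-driven rule whose noise term has order essentially $(\log p)^{3/2}/n$. The third shows that this order cannot be reduced. The reason is that noise accumulates a second time. About $\sqrt{\log p}$ levels of signal strength can be told apart, and learning the weight of each level costs about $(\log p)/n$.

Sections 2, 3 and 4 present these results in turn. Section 5 lists what remains open, and the Appendix contains the proofs.

**2. Impact of dimensionality on all classifiers.** We observe independent vectors $\mathbf Y_{ki}\sim N(\boldsymbol\mu_k,\boldsymbol\Sigma)$ in $\mathbb R^p$, $i=1,\dots,n_k$, from classes $\mathcal C_k$, $k=1,2$. With $n=n_1+n_2$ and positive constants $c_1,c_2$, we assume throughout that

$$
p\to\infty,\qquad \log p=o(n),\qquad c_1\le n_1/n_2\le c_2 .
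$$

The parameter $\boldsymbol\theta=(\boldsymbol\mu_1,\boldsymbol\mu_2,\boldsymbol\Sigma)$ may vary arbitrarily with $n$. The matrix $\boldsymbol\Sigma$ may be singular, but $\mathbf D=\operatorname{diag}(\boldsymbol\Sigma)$ has positive entries $\sigma_j^2$. Put

$$
\mathbf a=\mathbf D^{-1/2}(\boldsymbol\mu_1-\boldsymbol\mu_2),\qquad \mathbf R=\mathbf D^{-1/2}\boldsymbol\Sigma\mathbf D^{-1/2},\qquad b=\lambda_{\max}(\mathbf R).
$$

For a possibly randomized classifier $\hat\delta$, let $W(\hat\delta,\boldsymbol\theta)$ be the average of its two misclassification rates given the training data.

Let $N=n_1n_2/n$ and $\nu=n-2$. Write $\hat\sigma_j^2$ for the pooled variance of feature $j$, and $s_j=\hat\sigma_j/\sigma_j$. The two-sample $t$-statistic is

$$
T_j=Z_j/s_j,\qquad Z_j\sim N(\sqrt N a_j,1),\qquad \nu s_j^2\sim\chi^2_\nu,\tag{2.1}
$$

with $Z_j$ and $s_j$ independent. We call the unordered list $|a_1|,\dots,|a_p|$ the *profile* of $\mathbf a$. Draw $A$ uniformly from the $2p$ numbers $\pm a_j$, and generate $(Z,s,T)$ from $A$ as in (2.1). Define

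$$
g(t)=E(A\mid T=t),\qquad \Delta^2=p\,Eg(T)^2 .\tag{2.2}
$$

Thus $\Delta$ depends on $\boldsymbol\theta$ only through the profile. Let $\Gamma(\mathbf a_0,b_0)$ be the set of parameters that have the profile of $\mathbf a_0$ and satisfy $\lambda_{\max}(\mathbf R)\le b_0$.

THEOREM 1. (i) *There is a linear classifier $\hat\delta_0$, built from the training data and the profile, such that for arbitrary $\mathbf R$,*

$$
W(\hat\delta_0,\boldsymbol\theta)\le 1-\Phi\left(\frac{\Delta\,(1+o_P(1))}{2\sqrt{\lambda_{\max}(\mathbf R)}}-o_P(1)\right).
$$

(ii) *Let $b_0$ be a fixed positive integer, and let $\mathbf a_0$ consist of $b_0$ copies of a vector in $\mathbb R^{p/b_0}$. Then*

$$
\inf_{\hat\delta}\ \sup_{\boldsymbol\theta\in\Gamma(\mathbf a_0,b_0)}EW(\hat\delta,\boldsymbol\theta)=1-\Phi\left(\frac{\Delta}{2\sqrt{b_0}}\right)+o(1),
$$

*where the infimum is over all classifiers. For independent features, $b_0=1$, this holds for every $\mathbf a_0\in\mathbb R^p$.*

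Some condition on $\mathbf a_0$ is needed when $b_0>1$. If $\mathbf a_0=(1,0,\dots,0)'$, keeping only the top feature gives error $1-\Phi(1/2)+o(1)$ under any correlation.

By the Cauchy–Schwarz inequality,

$$
\Delta=\sup_{w\text{ odd}}\frac{\sum_j a_jEw(T_j)}{\{\sum_jEw(T_j)^2\}^{1/2}}.\tag{2.3}
$$

Taking $w(t)=t$ gives $\Delta\ge(1+o(1))\|\mathbf a\|^2/\{\|\mathbf a\|^2+p/N\}^{1/2}$. Hence part (i) is at least as strong as (1.1), and it has no bias term when $n_1\neq n_2$. By Lemma A.1, $\Delta^2$ also includes asymptotically all the signal $\sum a_j^2$ above any threshold of larger order than $\sqrt{(\log p)/n}$. These are the thresholds covered by Theorem 5 of Fan and Fan (2008). The following example shows that no threshold at all need attain the optimum.

EXAMPLE. Let $n_1=n_2$, $n=o(p)$, $\mathbf R=\mathbf I$, $a_1=1$ and $a_j=(pN)^{-1/4}$ for $j\ge2$. The choice $w(t)=\operatorname{sgn}(t)1\{|t|>\sqrt N/2\}+t/\sqrt p$ in (2.3) gives $\Delta\ge\sqrt2-o(1)$. The optimal error is therefore asymptotically at most $0.240$.

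FAIR gives a selected standardized feature the coefficient $v_j=Z_j/(\sqrt Ns_j^2)$. Let $y$ be the sum of $v_j^2$ over the selected $j\ge2$, so that $y\le(1+o_P(1))p/N$. Given all $|Z_j|$ and $s_j$, the signs of the $Z_j$ are independent with means $\tanh(\sqrt Na_j|Z_j|)\le\sqrt Na_j|Z_j|$. Apply Hoeffding's inequality and a union bound over the $p$ possible selections. Simultaneously for all of them, the standardized distance between the projected class means is at most

$$
(1+o_P(1))\frac{1+y\sqrt{N/p}}{\sqrt{1+y}}+o_P(1)\le1+o_P(1).
$$

So FAIR has asymptotic error at least $0.308$, even if its threshold is chosen with knowledge of $\boldsymbol\theta$.

**3. Reweighted independence rules.** We now learn the weights from the data. Let $\omega_n\to\infty$ arbitrarily slowly, write $\ell=\log p$, and set

$$
\begin{gathered}
\varepsilon=\max\{(13/\omega_n)^{1/5},\ (\ell/n)^{1/4},\ 1/\log\ell\},\qquad H=\sqrt\ell/\varepsilon,\\
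m=\lfloor\varepsilon^3n/\ell\rfloor,\qquad K=\lceil H/\varepsilon\rceil,\qquad J=\lceil(\log\ell)^3\rceil .
\end{gathered}\tag{3.1}
$$

Reserve two groups of observations, each with $m$ members from each class. Compute $T_j$ and $\hat\sigma_j$ from the remaining data, which have $\nu=n-4m-2$ degrees of freedom.

*Step 1.* Consider the partitions of $[0,H]$ whose knots are all the multiples of $H/K$ and at most $J$ further multiples of $H/K^6$. For each partition, take the odd functions $w$ that are proportional to $t$ for $t>H$ and have the form

$$
w(t)=c+c'(1+t^2/\nu)^{(\nu-2)/4}\tag{3.2}
$$

on each cell, with coefficients depending on the cell. The vectors $(w(T_1),\dots,w(T_p))$ form a subspace $\mathcal S$ of $\mathbb R^p$.

*Step 2.* Let $\hat\beta_j$ be the difference of the class means of feature $j$ in the first reserved group, divided by $\hat\sigma_j$. Project $\hat{\boldsymbol\beta}$ onto each $\mathcal S$, and let $\hat{\mathbf w}$ be the longest projection.

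*Step 3.* Give an observation $\mathbf x$ the score $\sum_j\hat w_jx_j/\hat\sigma_j$. Assign it to the class whose average score in the second reserved group is nearer, breaking ties at random.

We call this the reweighted independence rule, $\hat\delta_{\rm RW}$. It requires $p^{o(1)}$ least squares fits. Put

$$
\Lambda=(\log p)^{3/2}/n .
$$

THEOREM 2. *For arbitrary $\boldsymbol\mu_1$, $\boldsymbol\mu_2$ and $\boldsymbol\Sigma$, with $b=\lambda_{\max}(\mathbf R)$ not necessarily bounded,*

$$
W(\hat\delta_{\rm RW},\boldsymbol\theta)\le1-\Phi\left(\frac{\Delta^2\,(1+o_P(1))}{2\sqrt b\,\{\Delta^2+b\,\omega_n\Lambda\}^{1/2}}-o_P(1)\right).
$$

*If $\Lambda\to0$ and $\omega_n=\Lambda^{-1/2}$, then $\hat\delta_{\rm RW}$ satisfies the bound of Theorem* 1(i).

REMARK. In Step 3 one may also form the score with weights $w_j=T_j$, and keep whichever score has the larger absolute $t$-statistic in the second reserved group. The resulting rule satisfies both Theorem 2 and (1.1), with the same kind of $o_P(1)$ terms. It thus retains the guarantee of Fan and Fan even when $\Lambda$ is large.

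**4. Noise accumulation in the weights.** When $\mathbf R=\mathbf I$ and $\Delta^2$ is small compared with $\Lambda$, the argument of $\Phi$ in Theorem 2 has order $\Delta^2/\sqrt{\omega_n\Lambda}$. Apart from $\omega_n$, no classifier can improve on this order.

THEOREM 3. *There is $c_0>0$, depending only on $c_1$ and $c_2$, such that if $C_p$ is bounded away from zero and $C_p\le c_0\Lambda$, then*

$$
\inf_{\hat\delta}\ \sup_{\boldsymbol\theta:\ \mathbf R=\mathbf I,\ \Delta^2\ge C_p}EW(\hat\delta,\boldsymbol\theta)\ge\frac12-\frac{C_p}{c_0\sqrt\Lambda}-o(1).
$$

In view of Theorem 1, the cost of not knowing the profile is

$$
\mathcal R_n=\inf_{\hat\delta}\ \sup_{\boldsymbol\theta:\ \mathbf R=\mathbf I}\big[EW(\hat\delta,\boldsymbol\theta)-\{1-\Phi(\Delta/2)\}\big].
$$

COROLLARY 1. (i) *$\mathcal R_n\to0$ if and only if $n/(\log p)^{3/2}\to\infty$. If $n/(\log p)^{3/2}\to0$, then $\mathcal R_n\to1/2$.*

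(ii) *Fix a real $b_0\ge1$. The minimax error over $\{\boldsymbol\theta:\Delta^2\ge C_p,\ \lambda_{\max}(\mathbf R)\le b_0\}$ tends to $0$ if $C_p/(1+\sqrt\Lambda)\to\infty$, and to $1/2$ if $C_p/(1+\sqrt\Lambda)\to0$.*

This is consistent with the adaptivity of higher criticism thresholding. Those results concern one signal strength, away from the classification boundary, whereas our least favorable vectors mix a growing number of strengths.

**5. Conclusion.** Dimensionality costs a classifier in two ways. Not knowing the positions and signs of the signals reduces $\|\mathbf a\|^2$ to $\Delta^2$. Not knowing their sizes adds noise of order $(\log p)^{3/2}/n$. We have determined the first loss exactly and the second in order of magnitude.

Several questions remain. Under correlation, the exact minimax error is established only for integer $b_0$ and replicated profiles. We have not found the limit of $\mathcal R_n$ when $\Lambda$ tends to a positive constant. The lower bounds have additive error $o(1)$, so they do not give the rate at which a vanishing error decays. Finally, the proofs use normality, and the constants in (3.1) are chosen for asymptotic purposes only.

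## APPENDIX

We use the notation (3.1), with any $\omega_n\to\infty$ for Theorems 1 and 3. Then

$$
\varepsilon\to0,\quad m\to\infty,\quad mH^2/n\le\varepsilon,\quad H^2/n\le\varepsilon^2,\quad \sqrt{\ell/n}\le\varepsilon^2 .
$$

Inequalities are asserted for large $n$, the letters $c,C$ denote positive constants, and we pass to subsequences freely. Call $(N,\nu)$ *nearby* if it is within $O(m)$ of $(n_1n_2/n,n-2)$. Below, $(N,\nu)$ is any nearby pair, and $g,\Delta$ are defined from it.

Write $\eta=H/\sqrt N\to0$, $M=\max_j|a_j|$ and $\|X\|_*^2=pEX^2$. If $f$ is unchanged under $(a,z)\mapsto(-a,-z)$, then $\sum_jEf(a_j,Z_j,s_j)=pEf(A,Z,s)$. The event

$$
\mathcal E=\{|Z-\sqrt NA|\le20\sqrt\ell,\ |s-1|\le20\sqrt{\ell/n}\}
$$

satisfies $P(\mathcal E^c\mid A)\le p^{-100}$. Contributions from $\mathcal E^c$ are always bounded by the Cauchy–Schwarz inequality. A subscript $j$ on an event refers to feature $j$. By symmetry,

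$$
E(A\mid |A|,Z,s)=\operatorname{sgn}(Z)B,\qquad B=|A|\tanh(\sqrt N|AZ|)\ge0.\tag{A.1}
$$

Thus multiplying $A$ by a function of $(|A|,|Z|,s)$ of size $1+O(\varepsilon)$ changes its conditional mean given $T$ by a factor $1+O(\varepsilon)$.

Put $d=\nu+1$, $V=\{(Z^2+\nu s^2)/d\}^{1/2}$ and $U=Z/V$. Then $U=u(T)$, where $u(t)=t\{d/(\nu+t^2)\}^{1/2}$. When $A=0$, the variables $U,V$ are independent, $dV^2\sim\chi_d^2$, and $U$ has density $f_0(u)\propto(1-u^2/d)^{(d-3)/2}$. When $\sqrt NA=\tau$, their joint density is multiplied by $e^{\tau UV-\tau^2/2}$.

The event $\mathcal G=\{|A|\le2\eta,\ |V-1|\le\varepsilon\}$ contains $\mathcal E\cap\{|T|\le H\}$. On $\mathcal G$, the variable $U$ has subdensity $Lf_0$, where

$$
L(u)=\int\cosh(\lambda u)\,Q(d\lambda),\qquad \frac{L'}{L}(U)=\sqrt N\,E(AV\mid U,\mathcal G),\tag{A.2}
$$

for a finite measure $Q$ on $[0,3H]$. Define

$$
g_0(t)=N^{-1/2}(L'/L)(u(t))\quad(|t|\le H),\qquad g_0(t)=t/\sqrt N\quad(|t|>H),
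$$

with conditional means given $\mathcal G$ read as zero if $Q=0$. The function $g_0$ is odd and nonnegative on $[0,\infty)$. Call feature $j$ *weak* if $|a_j|\le2\eta$ and *strong* otherwise. On $\mathcal E_j$,

$$
|g_0(T_j)|\le3\eta\ \text{ for weak }j,\qquad g_0(T_j)=a_j(1+O(\varepsilon))\ \text{ for strong }j.\tag{A.3}
$$

Theorem 1 rests on six lemmas.

LEMMA A.1. *We have $\|g(T)-g_0(T)\|_*=o(1+\Delta)$ and $\sum_{j\text{ strong}}a_j^2\le\Delta^2+o(1+\Delta^2)$. In particular, $M=O(1+\Delta)$.*

PROOF. Let $g_1=E(A\mid T,\mathcal G)$ when $|T|\le H$, and $g_1=g_0$ otherwise. By (A.1) and (A.2), $|g_1-g_0|\le2\varepsilon|g_0|$. When $|T|\le H$, we have $g-g_1=E\{(A-g_1)1_{\mathcal G^c}\mid T\}$. On $\mathcal E\cap\{|T|>H\}$, we have $|A-g_1|\le C\varepsilon|g_0|$. Hence

$$
|g-g_0|\le C\varepsilon|g_0|+E(|A-g_1|1_{\mathcal E^c}\mid T).
$$

The last term has $\|\cdot\|_*$-norm at most $C(1+M)p^{-24}$. By (A.3), $\sum_{j\text{ strong}}a_j^2\le(1+o(1))\|g_0\|_*^2$, so $M\le1+2\|g_0\|_*$. Therefore $\|g-g_0\|_*=o(1+\|g_0\|_*)$, which gives all the claims. □

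LEMMA A.2. *The values $\Delta$ and $\tilde\Delta$ for two nearby pairs satisfy $\tilde\Delta^2=\Delta^2+o(1+\Delta^2)$.*

PROOF. Keep $g_0$ as defined by the first pair. For a weak feature, restrict the integrals $a_jEg_0(T_j)$ and $Eg_0(T_j)^2$ to $|z|\le3H$, $|s-1|\le20\sqrt{\ell/n}$. After combining $z$ with $-z$, both integrands are nonnegative. They depend on the pair only through

$$
e^{-Na_j^2/2},\qquad \sinh(\sqrt N|a_j|z)\ \text{ or }\ \cosh(\sqrt N|a_j|z),
$$

and the density $c_\nu s^{-1}\exp\{-\nu(s^2-1-2\log s)/2\}$ of $s$, where $c_\nu\sim\sqrt{\nu/\pi}$. Changing the pair changes the logarithm of each factor by $O(mH^2/n)+o(1)=o(1)$. For strong features, (A.3) holds under both pairs. The discarded regions contribute $O\{p^{-40}(1+M^2)\}$ in total.

By Lemma A.1, both $\sum_ja_j\tilde Eg_0(T_j)$ and $\sum_j\tilde Eg_0(T_j)^2$ therefore equal $\Delta^2+o(1+\Delta^2)$. By (2.3), $\tilde\Delta^2$ is at least twice the first sum minus the second. Exchanging the pairs gives the reverse inequality. □

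LEMMA A.3. *Let $\beta_j=a_j/s_j$. Let $v$ be a deterministic odd function, equal to $g_0$ for $|t|>H$, with $\|(v-g_0)(T)1_{\mathcal G}\|_*=o(1+\Delta)$. For arbitrary $\mathbf R$, both $\sum_jv(T_j)^2$ and $\sum_jv(T_j)\beta_j$ equal $\Delta^2+o_P(\Delta^2+b)$.*

PROOF. We use

$$
\operatorname{var}\sum_jf_j(Z_j,s_j)\le b\sum_j\operatorname{var}f_j(Z_j,s_j),\tag{A.4}
$$

a vector form of an inequality in Guo and Zhang (2019). To prove it, note that the standardized noise vectors of features $i$ and $j$ have cross-covariance $R_{ij}\mathbf I$. Expand each $f_j$ in orthonormal Hermite polynomials. Each multi-index of degree $k\ge1$ contributes a quadratic form in the entrywise power $\mathbf R^{\circ k}$. By the Schur product theorem, $\mathbf R^{\circ k}\preceq(b\mathbf I)\circ\mathbf R^{\circ(k-1)}=b\mathbf I$.

First take $v=g_0$. Since $E\{a_jg_0(T_j)\mid s_j\}\ge0$, the factor $1/s_j$ changes the mean of each term by a factor $1+o(1)$, apart from a negligible contribution of $\mathcal E_j^c$. By Lemma A.1, both sums have mean $\Delta^2+o(1+\Delta^2)$. By (A.3) and (A.4), their weak parts have variance at most $Cb(\eta^2\|g_0\|_*^2+p^{-40})$. By (A.3), their strong parts differ from $\sum_{j\text{ strong}}a_j^2$ by $o(1+\Delta^2)$ in $L^1$. As $b\ge1$, the claim follows for $g_0$.

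In general, put $e_j=(v-g_0)(T_j)1_{\mathcal G_j}$. With probability tending to one, $v(T_j)=g_0(T_j)+e_j$ for all $j$. By assumption, $E\sum e_j^2=o(1+\Delta^2)$. If $e_j\ne0$, then $|a_j|\le2\eta$ and $s_j=1+O(\varepsilon)$. So (A.1), (A.2) and (A.4) give

$$
\Big|E\sum e_j\beta_j\Big|\le2\|g_0\|_*\Big(E\sum e_j^2\Big)^{1/2},\qquad
\operatorname{var}\sum e_j\beta_j\le Cb\eta^2E\sum e_j^2 .
$$

The $e_j$ are therefore negligible in both sums. □

LEMMA A.4. *If Step 3 is applied to weights $\mathbf w$ computed without the second reserved group, then, with $0/0=0$,*

$$
W\le1-\Phi\left((1+o_P(1))\frac{|\langle\mathbf w,\boldsymbol\beta\rangle|}{2\sqrt b\,\|\mathbf w\|}-o_P(1)\right).
$$

PROOF. Given the other training data, the score is Gaussian. Its class means differ by $\langle\mathbf w,\boldsymbol\beta\rangle$, and its variance is at most $b\|\mathbf w\|^2\max_js_j^{-2}$. The case of zero variance is immediate. Otherwise rescale to unit variance, and let $D$ be the distance between the class means. The absolute errors of the two estimated means have sum $e=O_P(m^{-1/2})$.

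If the estimated means are correctly ordered, each class error is at most $1-\Phi((D-e)/2)$. If not, then $D\le e$, and each class error is at most $1-\Phi(-e)\le1-\Phi((D-3e)/2)$. □

The next lemma applies to all classifiers. It uses a differential inequality of the kind familiar from Gaussian isoperimetry [Bakry and Ledoux (1996)].

LEMMA A.5. *There is a nearby pair with the following property. Let $\Pi$ be a finitely supported prior for $\mathbf a$, invariant under coordinate sign changes, with $M=O(1)$ on its support. Given $\mathbf a$, generate independent $T_j$ by (2.1), and put $\bar{\mathbf a}=E(\mathbf a\mid\mathbf T)$. For any classifier, let $r(\mathbf a)$ be the supremum of $EW$ over parameters with this $\mathbf a$ and $\mathbf R=\mathbf I$. Then:*

(a) $\int r\,d\Pi\ge\frac12-\frac14E\|\bar{\mathbf a}\|-o(1)$.

(b) *If $0\le x=O(1)$ and $E(\|\bar{\mathbf a}\|-x)_+\to0$, then $\int r\,d\Pi\ge1-\Phi(x/2)-o(1)$.*

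PROOF. Let $\phi$ be the probability of choosing $\mathcal C_1$, as a function of all $n+1$ observations. Following the Hunt–Stein argument [Lehmann and Romano (2005), Section 8.5], average $\phi$ over growing boxes of featurewise translations and take a weak-* limit. Then do the same for the logarithms of featurewise scalings. Expected error is affine and weak-* continuous in $\phi$. We obtain a rule, again called $\phi$, that is invariant under these transformations and has error at most $r(\mathbf a)$.

After centering, the data of feature $j$ form an $n$-dimensional vector. If the new observation is from $\mathcal C_k$, this vector divided by $\sigma_j$ is $N(a_j\mathbf c_k,\mathbf I)$, where $\mathbf c_k$ is the centered indicator of membership in $\mathcal C_1$. We have

$$
\|\mathbf c_1\|^2=\frac{(n_1+1)n_2}{n+1},\qquad\|\mathbf c_2\|^2=\frac{n_1(n_2+1)}{n+1},\qquad\|\mathbf c_1-\mathbf c_2\|\le1 .
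$$

Append a Gaussian coordinate that $\phi$ ignores, extending $\mathbf c_1$ by $\sqrt m$ and $\mathbf c_2$ by $\{m+(n_2-n_1)/(n+1)\}^{1/2}$. The extended vectors have a common squared length $N$ and are at distance at most $1+o(1)$. With $\nu=n$, the pair $(N,\nu)$ is nearby.

Join the two vectors by a great circle arc $\sqrt N\mathbf e(t)$, $0\le t\le1$, of constant speed $v_0\le1+o(1)$. Let $\mathbf e_\perp(t)$ be its unit tangent. Let $F(t)=E\phi$ when $\mathbf a\sim\Pi$ and the feature vectors are independent $\mathbf y_j\sim N(\sqrt Na_j\mathbf e(t),\mathbf I)$. The average error of $\phi$ is $\{1-F(0)+F(1)\}/2$, and

$$
F'(t)=v_0\,E\Big[\phi\sum_ja_j\langle\mathbf y_j,\mathbf e_\perp\rangle\Big].
$$

Write $\mathbf y_j=Z_j\mathbf e+\sqrt\nu s_j\boldsymbol\zeta_j$. The $\boldsymbol\zeta_j$ are independent uniform unit vectors orthogonal to $\mathbf e$, independent of $(\mathbf a,\mathbf Z,\mathbf s)$. By scale invariance, $\phi$ depends only on $\mathbf T$ and the $\boldsymbol\zeta_j$. We may thus replace $a_js_j$ by $\tilde a_j=E(a_js_j\mid\mathbf T)$.

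Multiplying each $\langle\boldsymbol\zeta_j,\mathbf e_\perp\rangle$ by an independent $\chi_\nu$ variable gives a standard Gaussian vector $\boldsymbol\xi$, independent of $\mathbf T$. Hence

$$
F'(t)=\frac{v_0\sqrt\nu}{E\chi_\nu}\,E[\phi\,\langle\tilde{\mathbf a},\boldsymbol\xi\rangle].
$$

Let $\mathcal I=\Phi'\circ\Phi^{-1}$, a concave function. For $G\sim N(0,1)$ and $0\le\phi\le1$, the Neyman–Pearson argument gives $|E(\phi G)|\le\mathcal I(E\phi)$. Apply this given $\mathbf T$ and then use Jensen's inequality. For every $x\ge0$,

$$
|F'|\le(1+o(1))\big\{x\,\mathcal I(F)+(2\pi)^{-1/2}E(\|\tilde{\mathbf a}\|-x)_+\big\}.
$$

Because $\Pi$ is sign invariant, (A.1) remains true given the data of all other features. Therefore $\|\tilde{\mathbf a}\|\le(1+\varepsilon)\|\bar{\mathbf a}\|$, up to a remainder with mean $o(1)$. Taking $x=0$ proves (a).

For (b), fix $c\in(0,1/2)$. Wherever $F\in[c,1-c]$, the derivative of $\Phi^{-1}(F)$ is at most $x+o(1)$ in absolute value. Thus $|F(0)-F(1)|\le2\Phi(x/2)-1+2c+o(1)$. Now let $c\downarrow0$. □

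For normal means, comparisons like the next one were made by Greenshtein and Ritov (2009), Han and Niles-Weed (2024) and Liang and Han (2025). We need one for $t$-statistics throughout $\log p=o(n)$, and obtain it from monotonicity.

LEMMA A.6. *Let $\Pi$ be uniform on the signed permutations of a vector with $\Delta=O(1)$. Then $E\sum_j\{\bar a_j-g(T_j)\}^2\to0$.*

PROOF. Put $e_j=B_j-|g(T_j)|$. We have $g(T_j)=E(a_j\mid T_j)$ and $\bar a_j=\operatorname{sgn}(T_j)E(B_j\mid\mathbf T)$. The quantity to be bounded is therefore

$$
E\|\bar{\mathbf a}\|^2-\Delta^2=E\sum_je_j|\bar a_j|.\tag{A.5}
$$

The $|\bar a_j|$ are ordered like the $|T_j|$. Indeed, by sign invariance we may suppose that all $T_j>0$. The noncentral $t$ family has monotone likelihood ratio in its noncentrality [Lehmann and Romano (2005), Section 6.4]. So if $T_i\le T_j$, a configuration with $a_i<a_j$ has at least the posterior mass of the configuration with these entries exchanged. This gives $\bar a_i\le\bar a_j$.

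Let $X$ be the supremum of $\sum e_jx_j$ over nonnegative $\mathbf x$ with $\|\mathbf x\|\le1$ that are ordered like the $|T_j|$. Then (A.5) is at most $(EX^2\,E\|\bar{\mathbf a}\|^2)^{1/2}$, and it suffices to show that $EX^2\to0$. The law of $X$ is the same for every signed permutation. We may thus fix $\mathbf a$, which makes the features independent.

On $\mathcal E$ we have $|A|-B\le C\sqrt{\ell/n}$. This is clear if $\sqrt N|A|\le40\sqrt\ell$, and otherwise it follows from $|Z|\ge\sqrt N|A|/2$. Since $M=O(1)$, we get $|B-|T|/\sqrt N|\le\eta$ on $\mathcal E$. Hence $e=B-E(B\mid T)$ satisfies $|e|\le2\eta+R$, where $R\ge0$ and $ER^4\le Cp^{-50}$. Consequently,

$$
e^2\le4\eta|e|+4R^2,\qquad e^4\le16\eta^2e^2+16R^4.\tag{A.6}
$$

Also $E(|e|\mid T)\le2|g(T)|$, because $B\ge0$.

Define $t_k$ by $pP(|T|>t_k)=\min(2^k,p)$ for $0\le k\le\lceil\log_2p\rceil$. Put $t_{-1}=\infty$ and $I_k=(t_k,t_{k-1}]$. By (A.6) and the Cauchy–Schwarz inequality,

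$$
v_k:=pE(e^2;|T|\in I_k)\le8\eta\Delta2^{k/2}+Cp^{-24}.
$$

Let $D_k=\sup_t|\sum_je_j1\{|T_j|\in I_k,\ |T_j|\ge t\}|$. Each sum has mean zero. Symmetrization, followed by the inequalities of Doob and Khintchine given the data, yields

$$
ED_k^4\le CE\Big(\sum_je_j^21\{|T_j|\in I_k\}\Big)^2\le C(v_k^2+\eta^2v_k+p^{-49})=o(2^k),
$$

uniformly in $k$.

Let $m_k$ be the number of $j$ with $|T_j|>t_{k-1}$. If $|T_j|\in I_k$, then $x_j\le(1+m_k)^{-1/2}$. Summation by parts gives $X\le\sum_kD_k(1+m_k)^{-1/2}$. For $k\ge1$, $m_k$ is a sum of independent indicators with mean $2^{k-1}$, so

$$
E(1+m_k)^{-2}\le2\int_0^1(1-y)Ey^{m_k}\,dy\le2\int_0^1(1-y)e^{-2^{k-1}(1-y)}dy\le C4^{-k}.
$$

The inequalities of Minkowski and Hölder now give $(EX^2)^{1/2}\le o(1)\sum_k2^{k/4}2^{-k/2}=o(1)$. □

PROOF OF THEOREM 1. (i) Use Step 3 with weights $g_0(T_j)$, where $g_0$ is defined by the pair $(N,\nu)$ of the unreserved data. If $\Delta^2/b\to0$, Lemma A.4 alone gives the bound. If $\Delta^2/b$ is bounded away from zero, Lemmas A.2 and A.3 give $\langle\mathbf w,\boldsymbol\beta\rangle/\|\mathbf w\|=\Delta(1+o_P(1))$, and Lemma A.4 applies again.

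(ii) The upper bound follows from (i). For the lower bound we may assume that $\Delta=O(1)$. First let $b_0=1$. Take the pair of Lemma A.5, which changes $\Delta$ by $o(1)$, and the prior of Lemma A.6. By Lemmas A.1, A.3 and A.6, $\|\bar{\mathbf a}\|-\Delta\to0$ in probability. The second moments are bounded, so the convergence holds in $L^1$. Apply Lemma A.5(b) with $x=\Delta$.

For general $b_0$, restrict to parameters under which the features are $b_0$ identical copies of $p/b_0$ independent features. Then $\lambda_{\max}(\mathbf R)=b_0$. For the independent features, the quantity (2.2) equals $\Delta^2/b_0$, and the first case applies. □

Theorem 2 requires an approximation result.

LEMMA A.7. *Some function $v$ of the form described in Step 1 equals $g_0$ for $|t|>H$ and satisfies $\|(v-g_0)(T)1_{\mathcal G}\|_*\le C\varepsilon\|g_0(T)\|_*$.*

PROOF. Work in the variable $u$ on $[0,h]$, where $h=u(H)\sim H$. The images of the coarse and fine grids have meshes at most $2\varepsilon$ and $H^{-5}$. The two functions in (3.2) become multiples of $1$ and $f_0^{-1/2}$. We must approximate $\gamma=L'/L$ in $L^2(Lf_0)$ with relative error $C\varepsilon$. We may assume that $L$ is nonconstant and rescale it so that $L(0)=1$. By (A.2), $0\le\gamma\le3H$ and $0\le\gamma'\le9H^2$.

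Let $u_*$ be the largest fine grid point with $\log L(u_*)\le\varepsilon$. Then $u_*\ge\varepsilon/(4H)$.

(a) *The interval $[u_*,h]$.* If $u_*<h$, then $\log L(u_*)\ge\varepsilon/2$. By convexity of $\log L$, we have $\gamma\ge\varepsilon/(4H)$ on this interval. Hence $\log\gamma$ increases by $O(\log H)$ in total, and by at most $\varepsilon$ across each fine cell. With $O(\varepsilon^{-1}\log H)$ knots, a step function approximates $\gamma$ with pointwise relative error $C\varepsilon$.

(b) *The interval $[0,u_*]$.* Here $1\le L\le e^\varepsilon$. It suffices to approximate $q=L'\sqrt{f_0}$ by a step function $\bar q$ with relative error $C\varepsilon$ in $L^2(du)$, since $\bar q/\sqrt{f_0}$ then approximates $\gamma$.

The function $L'(u)/u$ is a positive mixture of hyperbolic cosines and so is log-convex. Also $(\log f_0)''\ge-2$ on $[0,h]$. Thus $\psi=\log q$ satisfies $\psi''\ge-1-u^{-2}$. Put $\chi(u)=\min(1,u,u_*-u)$. Integration by parts on $[0,u_*]$ gives

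$$
\int\chi^2q'^2=-\frac12\int\chi^2\psi''q^2-\int\chi\chi'qq'\le\int q^2+\Big(\int\chi^2q'^2\int q^2\Big)^{1/2}.
$$

Hence $\int\chi^2q'^2\le3\int q^2$.

Take two end cells with lengths between $H^{-4}$ and $2H^{-4}$. Between them, add fine grid knots at geometrically increasing distances from the endpoints, so that every remaining cell $I$ has $|I|\le C\varepsilon\min_I\chi$. This takes $O(\varepsilon^{-1}\log H)$ knots beyond the coarse grid. Let $\bar q$ be the average of $q$ on each such cell. By the Poincaré inequality,

$$
\sum_I\int_I(q-\bar q)^2\le\sum_I|I|^2\int_Iq'^2\le C\varepsilon^2\int q^2 .
$$

Set $\bar q=0$ on the end cells. On $[0,\varepsilon/(4H)]$, $L'$ is increasing and $f_0$ varies by a bounded factor. On $[u_*/2,u_*]$, we have $|\psi'|\le CH/\varepsilon$, because $0\le L''/L'\le3H+1/u$. So $q$ varies by a bounded factor within distance $\varepsilon/(8H)$ of $u_*$. Each end cell therefore carries a fraction at most $CH^{-3}/\varepsilon\le C\varepsilon^2$ of $\int q^2$.

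In all we have used $O(\varepsilon^{-1}\log H)=O((\log\ell)^2)$ extra knots, which is fewer than $J$. □

PROOF OF THEOREM 2. By (3.1), $12K/m\le13\varepsilon^{-5}\Lambda\le\omega_n\Lambda$. Put $y=\Delta^2/b$. If $y/\sqrt{y+\omega_n\Lambda}\to0$, Lemma A.4 gives the bound. We may thus assume that

$$
y\ge c\max(1,\sqrt{K/m}).\tag{A.7}
$$

Condition on the unreserved data, on the event $\max_js_j^{-2}\le2$, whose probability tends to one. Then $\hat{\boldsymbol\beta}=\boldsymbol\beta+\boldsymbol\xi$, where $\boldsymbol\xi$ is centered Gaussian with covariance at most $\tau^2\mathbf I$ and $\tau^2=4b/m$. Put $\rho=\tau(\log\ell)^3$. By (A.7), $\rho^2/\Delta^2\le C(\log\ell)^6/\sqrt{Km}\to0$.

Let $P_{\mathcal S}$ be the projection onto $\mathcal S$, and $x_{\mathcal S}=\|P_{\mathcal S}\boldsymbol\beta\|$. Every $\mathcal S$ contains the space $\mathcal S_0$ with no extra knots. Moreover, $\dim\mathcal S_0\le2K+1$ and $\dim\mathcal S-\dim\mathcal S_0\le2J$. There are $\exp\{O((\log\ell)^4)\}$ spaces. Gaussian and chi-square tail bounds show that, with probability tending to one, all of them satisfy

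$$
|\langle P_{\mathcal S}\boldsymbol\beta,\boldsymbol\xi\rangle|\le\rho x_{\mathcal S},\qquad\|(P_{\mathcal S}-P_{\mathcal S_0})\boldsymbol\xi\|\le\rho,\qquad\|P_{\mathcal S}\boldsymbol\xi\|^2\le3K\tau^2 .
$$

On this event,

$$
x_{\mathcal S}^2-2\rho x_{\mathcal S}\le\|P_{\mathcal S}\hat{\boldsymbol\beta}\|^2-\|P_{\mathcal S_0}\boldsymbol\xi\|^2\le(x_{\mathcal S}+\rho)^2 .
$$

The value $x$ of $x_{\mathcal S}$ at the selected space is thus at least $\max_{\mathcal S}x_{\mathcal S}-3\rho$. Lemmas A.2, A.3 and A.7 give $\max_{\mathcal S}x_{\mathcal S}\ge\Delta(1+o_P(1))$. Consequently,

$$
\frac{\langle\hat{\mathbf w},\boldsymbol\beta\rangle}{\|\hat{\mathbf w}\|}\ge\frac{x(x-\rho)}{\{(x+\rho)^2+3K\tau^2\}^{1/2}}\ge\frac{\Delta^2(1+o_P(1))}{\{\Delta^2+b\omega_n\Lambda\}^{1/2}},
$$

and Lemma A.4 gives the bound. The last assertion follows from $y/\sqrt{y+\omega_n\Lambda}\ge\sqrt y-\sqrt{\omega_n\Lambda}$. □

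PROOF OF THE REMARK. For either score, the absolute $t$-statistic times $\sqrt{2/m}$ estimates the standardized distance $D$ between the class means with error $o_P(1+D)$. The selected score therefore inherits the better of the two bounds in Lemma A.4.

For the weights $T_j$, we may assume that $b=O(\|\mathbf a\|^2)$, as otherwise (1.1) tends to $1/2$. Given $\mathbf s$, the sum $\langle\mathbf T,\boldsymbol\beta\rangle=\sum a_jZ_j/s_j^2$ has mean $(1+o_P(1))\sqrt N\|\mathbf a\|^2$ and variance $O_P(b\|\mathbf a\|^2)$. Also $\|\mathbf Z\|^2$ has mean $N\|\mathbf a\|^2+p$ and variance at most $4b$ times this mean. Both concentrate relative to their means, which gives (1.1). □

PROOF OF THEOREM 3. We use many signal strengths with nearly orthogonal likelihood ratios, a device from adaptive detection [Ingster (2001)]. Take the pair $(N,\nu)$ of Lemma A.5. Let $k_0=\lfloor\sqrt\ell/10\rfloor$ and $\tau_k=k_0+k$ for $1\le k\le k_0$.

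(a) *Near orthogonality.* Let $\kappa(x)=\log Ee^{xV}$, where $dV^2\sim\chi^2_d$. Then $\kappa'>0$ and $\kappa'(0)\to1$. The negative log density of any exponential tilt of $V$ has second derivative at least $d$. Hence $0\le\kappa''\le1/d$ by the Brascamp–Lieb variance inequality.

Under noncentrality $\tau_k$, the density of $U$ is $L_kf_0$, where $L_k(u)=\exp\{\kappa(\tau_ku)-\tau_k^2/2\}$. Put $\|L_k\|^2=\int L_k^2f_0$. Since $L_k$ is a conditional mean of the Gaussian likelihood ratio, $1\le\|L_k\|^2\le e^{\tau_k^2}\le p^{1/25}$.

The probability density $h_k=L_k^2f_0/\|L_k\|^2$ satisfies

$$
(\log h_k)'(u)=2\tau_k\kappa'(\tau_ku)-\frac{(d-3)u}{d-u^2}.
$$

Thus $(\log h_k)''\le-1/2$ throughout its support, $(\log h_k)''\ge-2$ on $[0,5k_0]$, and the mode is $u_k=(2+o(1))\tau_k$. Since $(\log h_{k+1})'(u_k)\ge2\kappa'(0)\ge1$, we have $u_{k+1}-u_k\ge1/2$.

For $x,z\ge0$, concavity gives $h_k(u_k\pm(x+z))\le e^{-x^2/4}h_k(u_k\pm z)$. The mass beyond distance $x$ on either side of the mode is therefore at most $e^{-x^2/4}$. Splitting the first integral below midway between the two modes, we obtain

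$$
\int\sqrt{h_kh_l}\le2e^{-(k-l)^2/128},\qquad\int_{k_0}^{5k_0}h_k\ge\frac12 .\tag{A.8}
$$

(b) *The signal of a mixture.* Put $\pi_k=p^{-1/2}/\|L_k\|$. For $\mathbf x\in[0,2]^{k_0}$, let $G_{\mathbf x}$ have mass $x_k\pi_k/2$ at each of $\pm\tau_k/\sqrt N$, and its remaining mass at zero. When $A\sim G_{\mathbf x}$, the density of $U$ is $L_{\mathbf x}f_0$ with $L_{\mathbf x}\ge1/2$, and (2.2) becomes

$$
\Delta^2(\mathbf x)=\frac{p}{2N}\int_{u>0}\frac{[\sum_kx_k\pi_k\tau_k\{L_k(u)-L_k(-u)\}]^2}{L_{\mathbf x}(u)}f_0(u)\,du .
$$

We claim that

$$
c\,\|\mathbf x\|^2\ell/n\le\Delta^2(\mathbf x)\le C\,\|\mathbf x\|^2\ell/n .\tag{A.9}
$$

For the upper bound, use $0\le L_k(u)-L_k(-u)\le L_k(u)$, the identity $\sqrt p\,\pi_kL_k\sqrt{f_0}=\sqrt{h_k}$, and the first part of (A.8).

For the lower bound, restrict to $[k_0,5k_0]$. There $L_k(-u)\le L_k(u)/2$ and $L_k(u)\le e^{11k_0^2}\le p^{0.11}$, so $L_{\mathbf x}\le2$. Drop the nonnegative cross terms and use the second part of (A.8).

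(c) *The prior.* Let $\rho=C_1C_p/\Lambda$, with $C_1$ a large constant. Take $c_0$ small enough that $\rho\le1/2$. Draw independent $x_k\sim\text{Bernoulli}(\rho)$, and then independent $a_j\sim G_{\mathbf x}$.

We have $\rho k_0\asymp C_pn/\ell\to\infty$ and $p\pi_k\ge p^{0.48}$. By Chebyshev's inequality and a union bound, two things hold with probability tending to one. First, $\|\mathbf x\|^2\ge\rho k_0/2$. Second, the symmetrized empirical distribution of $\mathbf a$ is $G_{\mathbf z}$ with $x_k/2\le z_k\le2x_k$ for all $k$. On this event, (A.9) gives $\Delta^2\ge c\rho\Lambda\ge2C_p$ if $C_1$ is large. By Lemma A.2, $\Delta^2\ge C_p$ for the original pair.

(d) *The posterior.* Let $\hat{\mathbf x}=E(\mathbf x\mid T_2,\dots,T_p)$. Since $G_{\mathbf x}$ is affine in $\mathbf x$, the law of $a_1$ given $T_2,\dots,T_p$ is $G_{\hat{\mathbf x}}$. By exchangeability,

$$
E\|\bar{\mathbf a}\|^2=E\Delta^2(\hat{\mathbf x}).
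$$

Fix the $x_l$ with $l\ne k$, and let $P_0,P_1$ be the densities of $\mathbf T$ when $x_k=0,1$. For one feature, the chi-square divergence between the two laws is at most $2\pi_k^2\|L_k\|^2=2/p$. Hence

$$
\int\frac{\rho^2P_1^2}{\rho P_1+(1-\rho)P_0}\le2\rho^2\int\frac{P_1^2}{P_0}\le2e^2\rho^2 .
$$

The left side is the conditional second moment of $E\{x_k\mid\mathbf T,(x_l)_{l\ne k}\}$. By Jensen's inequality, $E\hat x_k^2\le2e^2\rho^2$. Then (A.9) gives $E\|\bar{\mathbf a}\|^2\le C\rho^2\Lambda\le C'C_p^2/\Lambda$. The theorem follows from Lemma A.5(a) and part (c), after decreasing $c_0$ if necessary. □

PROOF OF COROLLARY 1. (i) Taking $\mathbf a=\mathbf 0$ shows that $\mathcal R_n\ge0$, and tossing a coin shows that $\mathcal R_n\le1/2$. If $\Lambda\to0$, apply Theorem 2. If $\Lambda\to\infty$, apply Theorem 3 with $C_p=\Lambda^{1/4}$. If $\Lambda\to\lambda\in(0,\infty)$ along a subsequence, take $C_p$ to be a constant $c$. Then

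$$
\mathcal R_n\ge\Phi(\sqrt c/2)-\frac12-\frac{c}{c_0\sqrt\lambda}-o(1),
$$

which is bounded away from zero when $c$ is small.

(ii) If $C_p/(1+\sqrt\Lambda)\to\infty$, apply Theorem 2 with $\omega_n$ equal to this ratio. Suppose instead that the ratio tends to zero. If $\Lambda\to\infty$, apply Theorem 3 with $\max(C_p,1)$. If $\Lambda$ is bounded, then $C_p\to0$. For each fixed $c>0$, Lemma A.1 shows that $\mathbf a=(c,0,\dots,0)'$ with $\mathbf R=\mathbf I$ eventually belongs to the class. Its Bayes error is $1-\Phi(c/2)$, and we let $c\downarrow0$. □
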